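\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Est}{\mathrm{Est}}

\title{On Sketching Cascaded Symmetric Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cascaded norm places the coordinates of a vector at the leaves of a tree and
applies a symmetric norm at every internal node. Tight streaming bounds were
known for a single symmetric norm and for two-level norms $\ell_p(\ell_q)$. We
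determine, up to polylogarithmic factors, the one-pass turnstile space complexity
of \emph{every} cascaded norm of bounded depth. The nodes may have different
degrees and carry different norms. The answer is a number $\kappa$, given by a
short recursion on the values of these norms at $0/1$ vectors. At depth $k$, a
linear sketch of $\kappa\cdot(k\log n/\eps)^{O(k)}$ bits gives a $(1\pm\eps)$
estimate, and every $\alpha$-approximation needs $\Omega(\kappa/(\alpha k)^2)$
bits. As applications we obtain the exponent of every iterated $\ell_p$ norm, and
sketches for grouped top-$r$ statistics that are polynomially smaller than those
obtained by composing known sketches.
\end{abstract}

\section{Introduction}

In a turnstile stream, a vector $x\in\Z^n$ is revealed through increments and
decrements of its coordinates, and we must estimate a statistic of $x$ with far
less than $n$ memory. Since the work of Alon, Matias, and Szegedy~\cite{AMS}, a
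basic goal has been to understand which norms can be estimated in this way; see
Question~5 of~\cite{Kanpur}. For $\ell_p$ the space is polylogarithmic when
$p\le 2$, and is $n^{1-2/p}$ up to logarithmic factors when
$p>2$~\cite{Indyk,BJKS,IW}. B{\l}asiok, Braverman, Chestnut, Krauthgamer, and
Yang~\cite{BBCKY} extended this to all \emph{symmetric} norms. Both of their
bounds use the freedom to permute coordinates arbitrarily, and they left open
what happens without it.

Grouped data lacks this freedom. Packets belong to flows, flows to sources, and
sources to networks, and a query may aggregate differently at each level. For
example, one can score every source by the sum of its $r$ largest flows and then
take the $\ell_2$ norm of the scores. Cormode and Muthukrishnan~\cite{CM}
introduced such \emph{cascaded aggregates}. Cascaded norms also arise in sketches
for earth mover distance~\cite{ADIW} and the Ulam metric~\cite{AIK}.

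The cost of a cascade cannot be read off from the costs of its parts. Both
$\ell_1$ and $\ell_2$ take polylogarithmic space, and so does $\ell_1(\ell_2)$,
yet $\ell_2(\ell_1)$ on $N\times N$ matrices needs $\Omega(\sqrt N)$
bits~\cite{JW}. Two-level $\ell_p$ cascades were studied by Jayram and
Woodruff~\cite{JW} and by Andoni, Krauthgamer, and Onak~\cite{AKO}. To our
knowledge no characterization was known for two arbitrary symmetric norms, or for
three levels of $\ell_p$ norms. This leads to the following question.

\begin{quote}
\emph{Given an arbitrary cascade of symmetric norms, how much space does a
one-pass algorithm need to approximate it?}
\end{quote}

We answer it, up to polylogarithmic factors, for every bounded depth.

\subsection{Our Contributions}

Fix a rooted tree whose $n\ge2$ leaves, all at depth $k$, are the coordinates.
Each internal node $w$ has $d_w\ge1$ children and a symmetric norm $X_w$ on
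$\mathbb{R}^{d_w}$, normalized so that $X_w(e_1)=1$. Put
\[
 \|x\|_\ell=|x_\ell| \text{ for a leaf }\ell,\qquad
 \|x\|_w=X_w\bigl((\|x\|_c)_{c\text{ child of }w}\bigr),\qquad
 \|x\|=\|x\|_\rt .
\]
We call $\|\cdot\|$ a \emph{cascaded norm of depth $k$}. Let
$\varphi_w(s)=X_w(\one_s)$, where $\one_s$ has $s$ ones followed by zeros.

\begin{definition}\label{def:kappa}
For $\beta\ge0$ and a leaf $\ell$, let $E_\ell(\beta)=\min(1,\beta)^2$. For an
internal node $w$, let $E_{w,[r]}(\gamma)$ be the $r$-th largest of the numbers
$E_c(\gamma)$ over the children $c$ of $w$, and let
\begin{equation}\label{eq:E}
 E_w(\beta)=\max_{1\le s,t\le d_w}\ \frac ts\cdot
 E_{w,[\max(s,t)]}\!\left(\min(1,\beta)\,\frac{\varphi_w(s)}{\varphi_w(t)}\right).
\end{equation}
The \emph{residual ratio} of the norm is $\kappa=E_\rt(1)$.
\end{definition}

\paragraph{A characterization for all cascades.}
We give a linear sketch of $\kappa\cdot(k\log(nm)/\eps)^{O(k)}$ bits that
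estimates $\|x\|$ within a factor $1\pm\eps$, where $m$ bounds the entries of $x$
(Theorem~\ref{thm:upper}). Conversely, every one-pass turnstile algorithm with
approximation factor $\alpha$, linear or not, uses $\Omega(\kappa/(\alpha k)^2)$
bits (Theorem~\ref{thm:lower}). So at constant depth the space complexity is
$\kappa$ up to polylogarithmic factors.

\paragraph{Applications.}
Section~\ref{sec:apps} evaluates $\kappa$ in several cases.
\begin{itemize}
\item For $\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_k}))$, the exponent is the value
of a small linear program. For instance, $\ell_2(\ell_1(\ell_\infty))$ on
$N\times N\times N$ arrays needs $\Omega(N^{3/2})$ bits. Keeping only two of its
three levels gives no more than $\Omega(N)$.
\item The $\ell_2$ norm of the top-$r$ sums of the rows of an $N\times N$ matrix
has $\kappa=\Theta(N/r+\sqrt N)$. At $r=\sqrt N$ this is $\sqrt N$, while hashing
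rows into buckets and sketching each bucket separately costs $N$.
\item Any $\alpha$-approximation of a cascaded norm can be improved to a
$(1\pm\eps)$-approximation, at the price of a factor $\alpha^2$ and
polylogarithmic factors in space.
\end{itemize}

\paragraph{Scope.}
We do not characterize arbitrary norms or multi-pass algorithms, and we have not
optimized the logarithmic factors.

\subsection{Extended Related Work}

Table~\ref{tab:prior} lists the closest bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}\hline
\textbf{Norm} & \textbf{Upper bound} & \textbf{Lower bound}\\\hline
$\ell_p^n$, $p>2$ & $n^{1-2/p}$~\cite{IW} & $n^{1-2/p}$~\cite{BJKS}\\\hline
any symmetric norm & $\mathrm{mmc}^2$~\cite{BBCKY} & $\mathrm{mmc}^2$~\cite{BBCKY}\\\hline
$\ell_p^N(\ell_q^d)$, $p\ge q\ge2$ & $N^{1-2/p}d^{1-2/q}$~\cite{JW}
 & $N^{1-2/p}d^{1-2/q}$~\cite{JW}\\\hline
$\ell_p^N(\ell_1^N)$ & $N^{1-1/p}$~\cite{AKO} & $N^{1-1/p}$~\cite{JW}\\\hline
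any cascade of constant depth & $\kappa$ (Theorem~\ref{thm:upper})
 & $\kappa$ (Theorem~\ref{thm:lower})\\\hline
\end{tabular}
\caption{Space for constant accuracy, with polylogarithmic factors suppressed.
Here mmc is the maximum modulus of concentration of~\cite{BBCKY}.}
\label{tab:prior}
\end{table}

Our starting point is the work of Lin, Nguyen, and Woodruff~\cite{LNW} on trimmed
statistics. Let $a_s$ be the $s$-th largest magnitude in $x$, and let $x_{-s}$ be
$x$ without its $s$ largest entries. They show that top-$s$ moments can be
sketched in small space when $a_s^2$ is not much smaller than
$\|x_{-s}\|_2^2/s$, and that trimmed moments can be estimated if the cutoff rank
may move slightly. We carry this comparison between an order statistic and its
residual through a tree, and we use the slack in the rank to discard troublesome
subtrees. Subsampling at many rates and recovering the survivors goes back to
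Indyk and Woodruff~\cite{IW}, and is also the basis of~\cite{BBCKY}.

Andoni, Do Ba, Indyk, and Woodruff~\cite{ADIW} sketch $\ell_1(Y)$ given a sketch
for $Y$. Precision sampling~\cite{AKO} does the same for $\ell_p(Y)$, with an
overhead governed by the type of $Y$, and it can be iterated. Both treat the
inner sketch as a black box and need an $\ell_p$ norm on the outside.

Our lower bound uses the information statistics method of Bar-Yossef, Jayram,
Kumar, and Sivakumar~\cite{BJKS}, including their use of a large random offset
that one player inserts and the other removes. Combining this method with
Poincar\'e-type inequalities is due to~\cite{JW,AJP}; see also~\cite{AKR}. The
new ingredient is the placement of the noise in Lemma~\ref{lem:place}.

\subsection{Road Map}

Section~\ref{sec:prelim} collects preliminaries and Section~\ref{sec:overview}
outlines the proofs. Section~\ref{sec:alg} gives the sketch,
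Section~\ref{sec:apps} the applications, and Section~\ref{sec:lb} the lower
bound.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Turnstile streaming model.}
The vector starts at zero, receives updates $(\ell,\pm1)$, and has entries in
$[-m,m]$ throughout. Algorithms are randomized, make one pass, and must succeed
with probability $2/3$. An $\alpha$-approximation is a number in
$[\|x\|,\alpha\|x\|]$. Space means working memory. The description of the norm,
including tables computed in advance from the $\varphi_w$, is read-only. An
oracle evaluates $X_w$ on a vector given as a list of values with multiplicities.

\paragraph{Symmetric norms.}
A norm $X$ is symmetric if it is invariant under permutations and sign changes of
the coordinates. Such a norm is monotone in the magnitudes of the coordinates.
Hence $\|x\|_\infty\le\|x\|\le\|x\|_1$ for every cascaded norm. We use Fan's
dominance theorem~\cite[Chapter~IV]{Bhatia}: if $y,z$ are nonnegative and
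nonincreasing, and every prefix sum of $y$ is at most $\rho$ times the
corresponding prefix sum of $z$, then $X(y)\le\rho X(z)$. In particular
\begin{equation}\label{eq:phi}
 \varphi_w(s)\le\varphi_w(t)\le (t/s)\,\varphi_w(s)\qquad(s\le t).
\end{equation}
For $s>d_w$ we set $\varphi_w(s)=\varphi_w(d_w)$.

\begin{lemma}\label{lem:rankshift}
Let $a_1\ge\dots\ge a_d\ge0$, let $a_r=0$ for $r>d$, and let $0\le\theta<1/2$.
For $\pi:[d]\to\{1,2,\dots\}$ write $a^\pi=(a_{\pi(r)})_{r\le d}$. If
$\pi(r)\ge r/(1+\theta)$ for all $r$, then $X(a^\pi)\le(1+\theta)X(a)$. If
$\pi(r)\le(1+\theta)r$ for all $r$, then $X(a^\pi)\ge(1-2\theta)X(a)$.
\end{lemma}
\begin{proof}
By monotonicity we may take $\pi(r)=\lceil r/(1+\theta)\rceil$ in the first case
and $\pi(r)=\lfloor(1+\theta)r\rfloor$ in the second. Then $a^\pi$ is
nonincreasing, and it suffices to compare prefix sums. These are linear in $a$,
which is a nonnegative combination of the vectors $\one_i$. We have
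$(\one_i)^\pi=\one_{i'}$, where $i'\le(1+\theta)i$ in the first case and
$i'\ge\frac{i+1}{1+\theta}-1\ge(1-2\theta)i$ in the second.
\end{proof}

\paragraph{The functions $E_w$.}
The \emph{height} of a node is its distance from the leaves. By induction on the
height, each $E_w$ is nondecreasing, is constant on $[1,\infty)$, and satisfies
\begin{equation}\label{eq:reg}
 E_w(\rho\beta)\le\rho^2E_w(\beta)\qquad(\rho\ge1).
\end{equation}
The order statistics $E_{w,[r]}$ inherit these properties. Taking $s=t=1$ in
\eqref{eq:E} gives $E_w(1)\ge E_c(1)\ge1$ for every child $c$ of $w$.

\paragraph{Probability and information.}
Besides the usual Chernoff bounds, we use the following form: a sum of
independent $[0,1]$-valued variables with mean at most $z/6$ exceeds $z$ with
probability at most $2^{-z}$. For distributions $P,P'$ let
$D(P,P')=\|\sqrt P-\sqrt{P'}\|_2^2$. This function is jointly convex, and the
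total variation distance is at most $\sqrt{D(P,P')}$. If $\Pi$ has law $P$ or
$P'$ according to a fair bit $\xi$, then $I(\Pi;\xi)\ge D(P,P')/2$
bits~\cite{BJKS}.

\section{Technical Overview}\label{sec:overview}

Consider first depth one, with $\|x\|=1$. The entry of rank $s$ is at most
$1/\varphi(s)$, and we need it only to a small fraction of that scale. We sample
coordinates at rate about $1/s$ and read the survivors from a
Count-Sketch~\cite{CCF}. As in~\cite{LNW}, the number of counters required is the
surviving residual energy divided by the square of the scale. The residual can
contain $t\ge s$ entries of size $1/\varphi(t)$, which costs
$(t/s)(\varphi(s)/\varphi(t))^2$ counters. This is~\eqref{eq:E} at depth one.

In a deeper tree the entries being ranked are norms of subtrees. Composing black
boxes would multiply the number of buckets at each level by the worst-case size
of the inner sketch. This is wasteful, because a subtree whose norm is far below
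the scale of interest disturbs only a small part of an inner sketch. We instead
sample at every level and put all surviving leaves into one array. The quantity
$E_w(\beta)$ bounds the number of counters that the subtree of $w$ can spoil when
its norm is $\beta$ times its scale.

Two obstacles remain. First, a subtree far \emph{above} its scale may have
unbounded energy and spoil the whole array. We therefore confine each subtree to
a random block of about $E_w(1)$ counters inside the block of its parent. This is
the reason for the truncation $\min(1,\beta)$ in~\eqref{eq:E}. Second, a few
children may be much more expensive than their siblings. When we look for rank
$s$, we trim a small fraction of $s$ of the most expensive children, which barely
moves the rank. This is the reason for the order statistic in~\eqref{eq:E}.

For the lower bound, we follow the maximizers of~\eqref{eq:E} down the tree.
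Choosing $s$ random children at each node gives a \emph{signal}, and choosing $t$
random children gives a \emph{background} of independent noise. A short message
says little about a typical background coordinate. However, when $s>t$ much of
the signal lies in subtrees that have no background, and there it is easy to see.
So we add a local background around every node of the signal. The truncation
in~\eqref{eq:E} is exactly what makes each level of this extra noise cheap in the
norm. The added noise would reveal the location of the signal to a player who saw
it. The random offset prevents this: the first player's input is uniform whatever
the noise is.

\section{Sketching a Cascaded Norm}\label{sec:alg}

\begin{theorem}\label{thm:upper}
For every cascaded norm of depth $k$ and every $\eps\in(0,1)$, there is a linear
sketch of $\kappa\cdot(k\log(nm)/\eps)^{O(k)}$ bits from which, for each
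$x\in\{-m,\dots,m\}^n$, we can compute $(1\pm\eps)\|x\|$ with probability at
least $2/3$.
\end{theorem}

We assume full independence until the end of the section. Let $C$ be a large
constant and set
\begin{gather*}
 \eta=\frac{\eps}{40k},\qquad M=\lceil Ck\eta^{-2}\log n\rceil,\qquad
 G=1+\lceil\log_2(nm\eta^{-k})\rceil,\qquad J=\frac{2(1+\log_2n)}{\eta},\\
 \delta=\eta J^{-k},\qquad \Gamma=16000\,kG^3M(1+\ln n),\qquad
 A_i=\delta^{-2}\Gamma^i .
\end{gather*}
Each leaf has \emph{block size} $b_\ell=1$. An internal node $w$ of height $i$
has block size $b_w$, the largest power of two that is at most $A_iE_w(1)$. For
every child $c$ of $w$ we then have
\begin{equation}\label{eq:blocks}
 b_c\le A_{i-1}E_c(1)\le 2b_w/\Gamma .
\end{equation}

Let $\calS=\{\lceil(1+\eta)^i\rceil:i\ge0\}\cap[n]$. For $r\in[n]$ let $s(r)$ be
the largest element of $\calS$ not exceeding $r$, so that
$s(r)\le r\le(1+\eta)s(r)$. A \emph{type} is a sequence
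$\bs=(s_1,\dots,s_k)\in\calS^k$. Write $\psi_w(s)=\lceil\varphi_w(s)\rceil$, which
lies in $[\varphi_w(s),2\varphi_w(s)]$.

\begin{definition}\label{def:keep}
Let $s\le d_w$ and $s'=\lceil\eta s/G\rceil$. For each
$\gamma\in\{1,\frac12,\dots,2^{1-G}\}$ take the $s'-1$ children $c$ of $w$ with
the largest $E_c(\gamma)$. The children taken are \emph{trimmed at rank $s$};
there are fewer than $\eta s$ of them. Every other child is \emph{kept at rank
$s$} independently with probability $\min(1,M/s)$. No child is kept at a rank
$s>d_w$.

Given a type $\bs$, a node at depth $j\ge1$ is \emph{kept} if it is kept at rank
$s_j$. A node \emph{survives} if all non-root nodes on the path to it are kept.
The \emph{weight} of a leaf $\ell$ with ancestors $w_0,\dots,w_{k-1}$ is
$W_\ell=\prod_{j=1}^k\psi_{w_{j-1}}(s_j)$.
\end{definition}

Algorithm~\ref{alg:sketch} is the sketch. The final output is $\Est(\rt,())$,
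computed by Algorithm~\ref{alg:est}.

\begin{algorithm}[t]
\caption{Nested-Count-Sketch}\label{alg:sketch}
\begin{algorithmic}[1]
\FOR{each type $\bs$ and each of $\lceil Ck\log n\rceil$ independent repetitions}
\STATE Allocate $b_\rt$ counters. They form the block of the root.
\STATE Going down the tree, split the block of the parent of $c$ into equal
pieces of size $b_c$, and give $c$ a uniformly random piece as its block.
\STATE Give each leaf $\ell$ a random sign $\sigma_\ell$.
\STATE In each counter, maintain $\sum\sigma_\ell W_\ell x_\ell$ over the
surviving leaves placed there.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\Est(w,(s_1,\dots,s_j))$, for a surviving node $w$ at depth $j$}
\label{alg:est}
\begin{algorithmic}[1]
\IF{$w$ is a leaf}
\STATE \textbf{Return} the absolute value of the median, over the repetitions for
type $(s_1,\dots,s_k)$, of $\sigma_w\cdot(\text{counter of }w)/W_w$.
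\ENDIF
\FOR{each $s\in\calS$ with $s\le d_w$}
\STATE Compute $\Est(c,(s_1,\dots,s_j,s))$ for every child $c$ kept at rank $s$.
\STATE $\hat a_s\leftarrow$ the $\min(s,M)$-th largest of these values, or $0$ if
there are too few.
\ENDFOR
\STATE \textbf{Return} $X_w\bigl((\hat a_{s(r)})_{r\le d_w}\bigr)$.
\end{algorithmic}
\end{algorithm}

If $x=0$ the output is $0$, so fix $x\ne0$. The next definition is used only in
the analysis.

\begin{definition}\label{def:load}
Fix a type $\bs$. The \emph{scale} of the root is $\tau_\rt=\|x\|$. A child $c$ of
$w$ at depth $j$ has scale $\tau_c=\tau_w/(\eta\psi_w(s_j))$. Let
$\beta_w=\|x\|_w/\tau_w$, and call $w$ \emph{oversized} if $\beta_w>1$. A node is
\emph{relevant} if it survives and no node on the path to it, itself included, is
oversized. Define \emph{loads} by
\[
 \lambda_\ell=\min\{1,\beta_\ell^2/\delta^2\},\qquad
 \Lambda_w=\sum_{\text{kept children }c}\lambda_c,\qquad
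 \lambda_w=\min\{b_w,\Lambda_w\}.
\]
\end{definition}

The scale and relevance of a node at depth $j$ depend on the type only through
$(s_1,\dots,s_j)$. The load of $w$ depends only on the sampling strictly below
$w$. Our first lemma is the comparison of residuals on which the algorithm rests.

\begin{lemma}\label{lem:load}
Fix a type. Every node $w$ of height $i$ satisfies
$\Ex\lambda_w\le A_iE_w(\beta_w)$. If $w$ is internal and not oversized, then
$\Lambda_w\le b_w/(10k)$ with probability at least $1-2^{-M}$.
\end{lemma}
\begin{proof}
We use induction on $i$. The bound is immediate for leaves. For an oversized
internal node, $\lambda_w\le b_w\le A_iE_w(1)=A_iE_w(\beta_w)$. So let $w$ be
internal with $\beta_w\le1$. Let $s$ be the rank that the type prescribes for its
children, and write $\varphi=\varphi_w$. We may assume $s\le d_w$, since
otherwise $\Lambda_w=0$. By induction,
\begin{equation}\label{eq:mean}
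 \Ex\Lambda_w\le\frac Ms\,A_{i-1}\sum_{\text{untrimmed }c}E_c(\beta_c).
\end{equation}

Children with $\beta_c=0$ contribute nothing. Every other child has
$\|x\|_c\ge1$ and $\tau_c\le nm\eta^{-k}$, so $\beta_c\ge2^{1-G}$. Divide the
untrimmed ones into $G$ classes, placing $c$ in class
$\gamma\in\{1,\frac12,\dots,2^{1-G}\}$ if $\gamma/2<\min(1,\beta_c)\le\gamma$.
Order a class by decreasing $E_c(\gamma)$, and let $c$ be its $t$-th member. At
least $t$ children have value at least $E_c(\gamma)$, and $c$ is not trimmed.
Hence
\[
 E_c(\beta_c)\le E_c(\gamma)\le E_{w,[\max(s',t)]}(\gamma).
\]
The first $t$ members each have norm above $\gamma\tau_c/2$, so
$\varphi(t)\gamma\tau_c/2\le\beta_w\tau_w$. By~\eqref{eq:phi} and
$s/s'\le G/\eta$,
\[
 \gamma\le4\eta\beta_w\frac{\varphi(s)}{\varphi(t)}
 \le4G\,\beta_w\frac{\varphi(s')}{\varphi(t)} .
\]
Now apply~\eqref{eq:reg}, and then~\eqref{eq:E} with the pair $(s',t)$:
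\[
 E_c(\beta_c)\le16G^2\,E_{w,[\max(s',t)]}\!\left(\beta_w\frac{\varphi(s')}{\varphi(t)}\right)
 \le16G^2\,\frac{s'}{t}\,E_w(\beta_w).
\]
Sum over $t$ and over the classes, and use $s'\le s$. Then~\eqref{eq:mean} gives
\[
 \Ex\Lambda_w\le16G^3M(1+\ln n)A_{i-1}E_w(\beta_w)
 =\frac{A_iE_w(\beta_w)}{1000k}\le\frac{b_w}{500k}.
\]
This proves the first claim. The contributions of the children to $\Lambda_w$ are
independent, and by~\eqref{eq:blocks} each is at most $2b_w/\Gamma$. So
$\Lambda_w>b_w/(10k)$ has probability at most $2^{-\Gamma/(20k)}\le2^{-M}$.
\end{proof}

\begin{lemma}\label{lem:point}
Fix a type and the outcome of the sampling. Let $\ell$ be a relevant leaf, all of
whose ancestors $w$ satisfy $\Lambda_w\le b_w/(10k)$. With probability at least
$1-n^{-20k}$, the estimate of $\ell$ is within $\delta\tau_\ell$ of $|x_\ell|$.
\end{lemma}
\begin{proof}
Consider one repetition. The quantity
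$\delta\tau_{\ell'}W_{\ell'}=\delta\eta^{-k}\|x\|$ is the same for all leaves
$\ell'$, and we measure counters in this unit. A surviving leaf $\ell'$ then adds
$\pm\beta_{\ell'}/\delta$ to its counter. For a surviving node $c$ and a counter
$z$, let $I_c(z)$ be the minimum of $1$ and $\sum\beta_{\ell'}^2/\delta^2$, where
the sum is over the surviving leaves below $c$ that are placed at $z$.

We claim that, given the block of $c$, we have $\Ex I_c(z)\le\lambda_c/b_c$ for
each $z$ in that block. This is clear for a leaf. Suppose it holds for a kept
child $c$ of $w$, and let $z$ lie in the block of $w$. The block of $c$ contains
$z$ with probability $b_c/b_w$. So, given only the block of $w$,
\begin{equation}\label{eq:spill}
 \Ex I_c(z)\le\lambda_c/b_w .
\end{equation}
Since $I_w(z)\le\min\{1,\sum_cI_c(z)\}$, the claim follows for $w$.

Now condition on the blocks of the nodes on the path to $\ell$. This fixes its
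counter $z$. Let $Y$ be the sum of $\beta_{\ell'}^2/\delta^2$ over the other
surviving leaves at $z$. Each of them lies below a kept child, off the path, of
one of the $k$ ancestors of $\ell$. By~\eqref{eq:spill},
\[
 \Ex\min(1,Y)\le\sum_{w\text{ ancestor of }\ell}\Lambda_w/b_w\le1/10 .
\]
Given all blocks, Chebyshev's inequality shows that the signed sum of these
leaves exceeds one unit in absolute value with probability at most $\min(1,Y)$.
So one repetition estimates $x_\ell$ within $\delta\tau_\ell$ with probability at
least $9/10$. Taking the median finishes the proof.
\end{proof}

Next we show that trimmed and oversized children move each rank only slightly.
Fix an internal node $w$ at depth $j$, a prefix $(s_1,\dots,s_j)$ for which $w$
is not oversized, and a rank $s\in\calS$ with $s\le d_w$. Sort the children so
that their norms are $a_1\ge\dots\ge a_{d_w}$, and put
\[
 s^-=\lceil(1-5\eta)s\rceil,\qquad s^+=\lfloor(1+5\eta)s\rfloor .
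\]
Let $D^-$ consist of the first $s^--1$ children together with all oversized
children. If $s^+\le d_w$, let $D^+$ consist of those among the first $s^+$
children that are neither trimmed nor oversized.

\begin{lemma}\label{lem:ranks}
With probability at least $1-n^{-20k}$, fewer than $\min(s,M)$ members of $D^-$
are kept and, if $s^+\le d_w$, at least $\min(s,M)$ members of $D^+$ are kept.
\end{lemma}
\begin{proof}
Suppose $t\ge1$ children are oversized. Then $\varphi_w(t)\tau_c<\tau_w$, that
is, $\varphi_w(t)<\eta\psi_w(s)\le2\eta\varphi_w(s)$. By~\eqref{eq:phi} this
forces $t<2\eta s$. Hence $|D^-|<(1-3\eta)s$, and fewer than $3\eta s$ children
are trimmed or oversized. In particular
$|D^+|\ge s^+-\lfloor5\eta s\rfloor=s$.

If $s\le M$, all untrimmed children are kept and we are done. Otherwise
$\eta s\ge1$, so $|D^+|\ge(1+2\eta)s-1\ge(1+\eta)s$. The expected numbers of kept
members of $D^-$ and $D^+$ are then at most $(1-3\eta)M$ and at least
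$(1+\eta)M$. Chernoff bounds give failure probability $e^{-\Omega(\eta^2M)}$.
\end{proof}

\begin{lemma}\label{lem:correct}
With probability at least $0.9$, the following holds for all types. The estimate
of every relevant node $w$ of height $i$ lies in
\[
 \bigl[(1-10\eta)^i\|x\|_w-\delta J^i\tau_w,\ \
 (1+10\eta)^i\|x\|_w+\delta J^i\tau_w\bigr].
\]
\end{lemma}
\begin{proof}
There are at most $kn+1$ nodes and $n^k$ types. By a union bound, the conclusions
of Lemmas~\ref{lem:load}, \ref{lem:point} and~\ref{lem:ranks} all hold with
probability at least $0.9$. Assume they do, and use induction on $i$. The case
$i=0$ is Lemma~\ref{lem:point}.

Let $w$ be internal and relevant, and fix a rank $s$. A kept child that is not
oversized is relevant, so the induction hypothesis applies to it, with additive
error $e_s=\delta J^{i-1}\tau_w/(\eta\psi_w(s))$. Lemma~\ref{lem:ranks} gives
\[
 (1-10\eta)^{i-1}a_{s^+}-e_s\ \le\ \hat a_s\ \le\ (1+10\eta)^{i-1}a_{s^-}+e_s .
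\]
Here $a_{s^+}=0$ when $s^+>d_w$, and the left inequality is then trivial.

For every $r$ we have $s(r)^-\ge(1-5\eta)r/(1+\eta)\ge r/(1+7\eta)$ and
$s(r)^+\le(1+5\eta)r$. By Lemma~\ref{lem:rankshift},
\[
 X_w\bigl((a_{s(r)^-})_r\bigr)\le(1+7\eta)\|x\|_w,\qquad
 X_w\bigl((a_{s(r)^+})_r\bigr)\ge(1-10\eta)\|x\|_w .
\]
It remains to bound the norm of the error vector. By~\eqref{eq:phi},
$\psi_w(s(r))\ge\varphi_w(r)/2$. The entries of $(1/\varphi_w(r))_r$ with
$2^u\le r<2^{u+1}$ form a vector of norm at most $1$, so the whole vector has
norm at most $1+\log_2n$. Therefore $X_w((e_{s(r)})_r)\le\delta J^i\tau_w$.
Monotonicity and the triangle inequality complete the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The root is relevant and has scale $\|x\|$. By Lemma~\ref{lem:correct}, the
output lies between $((1-10\eta)^k-\eta)\|x\|$ and $((1+10\eta)^k+\eta)\|x\|$,
and so equals $(1\pm\eps)\|x\|$.

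There are $|\calS|^k=(O(\eta^{-1}\log n))^k$ types. Each has $O(k\log n)$ arrays
of $b_\rt\le\delta^{-2}\Gamma^k\kappa$ integer counters, and each counter has
$O(k\log(nm))$ bits. The total is $S_0=\kappa\cdot(k\log(nm)/\eps)^{O(k)}$ bits.
The decoder can run as a single depth-first traversal. For each node on the
current path, each prefix, and each rank, it stores the $M$ largest estimates
seen so far. This fits in the same bound. Storing estimates to relative precision
$\eta$, and sampling probabilities to $O(k\log n)$ bits, affects only constants.

Finally we remove full independence, following Indyk~\cite{Indyk}. Nisan's
generator~\cite{Nisan} produces $T$ bits from a seed of length $O(S\log T)$, for
$S\ge\log T$, and fools read-once branching programs of space $S$ with error
$2^{-S}$. List our random bits node by node in preorder. Fix $x$ and a candidate
content $z$ for the counters. A branching program of space $S$, of the same form
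as $S_0$, can read these bits once, recompute the counters of $x$, run the
decoder on $z$, and accept if the counters equal $z$ and the answer is wrong. The
failure probability is the sum of the acceptance probabilities over the $2^{S_0}$
candidates $z$. Taking $S\ge S_0+7$, the generator changes this sum by less than
$0.01$. Its seed also fits in the stated space.
\end{proof}

\section{Applications}\label{sec:apps}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, each value of $\kappa$ below is
a tight space bound up to polylogarithmic factors.

\subsection{Arrays and Iterated $\ell_p$ Norms}

\begin{corollary}\label{cor:array}
Consider the norm $X_1(X_2(\cdots X_k))$ on $n_1\times\dots\times n_k$ arrays,
and let $\varphi_j(s)=X_j(\one_s)$. Then
\[
 \kappa=\max_{s_j,t_j\in[n_j]}\ \prod_{j=1}^k\frac{t_j}{s_j}\cdot
 \min_{1\le j\le k+1}\ \prod_{i=j}^k\frac{\varphi_i(s_i)^2}{\varphi_i(t_i)^2},
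\]
where the empty product is $1$. If $X_j=\ell_{p_j}$ with $1\le p_j\le\infty$,
then up to an additive $O(k)$,
\[
 \log\kappa=\max\Bigl\{\sum_{j=1}^k a_j-2b\ :\ |a_j|\le\log n_j,\quad b\ge0,\quad
 \sum_{i=j}^k\frac{a_i}{p_i}\le b\ \text{ for all } j\Bigr\}.
\]
\end{corollary}
\begin{proof}
Siblings have equal functions $E_c$, so the order statistics in~\eqref{eq:E}
disappear. Unrolling gives $\kappa=\max\beta_k^2\prod_jt_j/s_j$, where
$\beta_0=1$ and
$\beta_j=\min\{1,\beta_{j-1}\varphi_j(s_j)/\varphi_j(t_j)\}$. This is the first
formula. For the second, put $a_j=\log(t_j/s_j)$, and note that every number in
$[1/n_j,n_j]$ is within a factor $2$ of some ratio $t_j/s_j$.
\end{proof}

For $\ell_2(\ell_1(\ell_\infty))$ on $N\times N\times N$ arrays, the constraint
$a_1/2+a_2\le b$ bounds the objective by $a_1/2+a_3-b\le\frac32\log N$. This is
attained at $(a_1,a_2,a_3)=(1,-\frac12,1)\log N$ and $b=0$. So
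$\kappa=\Theta(N^{3/2})$.

\subsection{Grouped Top-$r$ Statistics}

The top-$r$ norm is the sum of the $r$ largest magnitudes. It has
$\varphi(s)=\min(s,r)$.

\begin{corollary}\label{cor:top}
For $1\le r\le N$, the $\ell_2$ norm of the top-$r$ norms of the rows of an
$N\times N$ matrix has $\kappa=\Theta(N/r+\sqrt N)$.
\end{corollary}
\begin{proof}
The expression in Corollary~\ref{cor:array} is nondecreasing in $t_1/s_1$.
Setting $t_1/s_1=N$ leaves
\[
 \kappa=\max_{s,t\in[N]}\frac ts\min\Bigl\{N,\frac{\min(s,r)^2}{\min(t,r)^2}\Bigr\}.
\]
For $t\ge r$ the value is at most $N/r$, with equality at $(s,t)=(r,N)$. For
$t<r$ it is at most $\min(Nt/s,s/t)\le\sqrt N$. If $r\le\sqrt N$ then
$N/r\ge\sqrt N$. Otherwise $(s,t)=(\lfloor\sqrt N\rfloor,1)$ gives
$\lfloor\sqrt N\rfloor$.
\end{proof}

Thus for $r\le\sqrt N$, aggregating $N$ rows costs essentially no more than
sketching one. Compare the black-box approach at $r=\sqrt N$. Let one row have
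norm $1$, and let each other row have a single entry $1/\sqrt N$, in distinct
columns. Making the noise in a bucket small in the top-$r$ norm takes
$\Omega(\sqrt N)$ buckets. Each bucket needs a top-$r$ sketch of size about
$N/r=\sqrt N$, for a total of about $N$.

\subsection{Groups of Unequal Size}

\begin{corollary}
Split the coordinates into groups of sizes $d_1\ge d_2\ge\cdots$. For $p\ge2$,
the $\ell_p$ norm of the group maxima has $\kappa=\max_t t^{1-2/p}d_t$.
\end{corollary}
\begin{proof}
A group of size $d$ has $E(\gamma)=d\min(1,\gamma)^2$. At the root, a pair
$s\le t$ gives $(t/s)^{1-2/p}d_t$, which is largest at $s=1$. A pair $s>t$ gives
at most $d_1$.
\end{proof}

\subsection{Improving the Approximation Factor}

\begin{corollary}
Suppose a cascaded norm of depth $k$ has a one-pass $\alpha$-approximation using
$S\ge1$ bits on the streams of Theorem~\ref{thm:lower}. Then it has a
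$(1\pm\eps)$ linear sketch of $\alpha^2S\cdot(k\log(nm)/\eps)^{O(k)}$ bits.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:lower} gives $\kappa=O(\alpha^2k^2S)$. Apply
Theorem~\ref{thm:upper}.
\end{proof}

\section{Lower Bound}\label{sec:lb}

\begin{theorem}\label{thm:lower}
Let $\alpha\ge1$. Every one-pass turnstile algorithm that $\alpha$-approximates a
cascaded norm of depth $k$ uses $\Omega(\kappa/(\alpha k)^2)$ bits. This holds
already for streams with entries bounded by some $m=O(\alpha kn^{k+1})$ and
length at most $2nm$, and even if the algorithm stores its random bits for free.
\end{theorem}

\subsection{The Signal and the Noise}

In this section $\beta_w$ denotes a number chosen by the following top-down
construction of a subtree, the \emph{core}. The root is in the core, with
$\beta_\rt=\nu_\rt=1$. For an internal core node $w$, let $(s_w,t_w)$ attain the
maximum in~\eqref{eq:E} at $\beta_w$, and put
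\[
 \gamma_w=\min\{1,\beta_w\varphi_w(s_w)/\varphi_w(t_w)\}.
\]
The core children of $w$ are the $\max(s_w,t_w)$ children with the largest
$E_c(\gamma_w)$. Each of them gets $\beta_c=\gamma_w$ and
$\nu_c=\nu_w/\varphi_w(s_w)$. By construction,
\begin{equation}\label{eq:core}
 E_w(\beta_w)\le\frac{t_w}{s_w}E_c(\beta_c)\qquad\text{for every core child $c$ of $w$.}
\end{equation}
For a core leaf let $u_\ell=\beta_\ell\nu_\ell$. Since
$\beta_c\nu_c\ge\beta_w\nu_w/n$, we have $n^{-k}\le u_\ell\le\nu_\ell\le1$.

At every internal core node, independently, order the core children uniformly at
random as $c_1,c_2,\dots$. We define three sets of leaves: the \emph{signal} $N_w$, the
\emph{background} $B_w$, and the \emph{noise} $K_w$. For a leaf all three equal
$\{\ell\}$. Otherwise
\[
 N_w=\bigcup_{j\le s_w}N_{c_j},\qquad B_w=\bigcup_{j\le t_w}B_{c_j},\qquad
 K_w=B_w\cup\bigcup_{j\le s_w}K_{c_j}.
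\]
We omit the subscript at the root. For a set $F$ of core leaves, $u_F$ and
$\nu_F$ denote the vectors with entries $u_\ell$ and $\nu_\ell$ on $F$ and zero
elsewhere.

\begin{lemma}\label{lem:norms}
For every choice of the orderings, $\|\nu_N\|=1$ and $\|u_K\|\le k+1$.
\end{lemma}
\begin{proof}
We show by induction that a core node $w$ of height $i$ has
\[
 \|\nu_{N_w}\|_w=\nu_w,\qquad \|u_{B_w}\|_w\le\beta_w\nu_w,\qquad
 \|u_{K_w}\|_w\le(i+1)\nu_w .
\]
All three hold at a leaf. At an internal node, the first follows from
$\varphi_w(s_w)\nu_c=\nu_w$. The second follows from
$\varphi_w(t_w)\gamma_w\nu_c\le\beta_w\nu_w$. For the third, the triangle
inequality and $\beta_w\le1$ give
$\|u_{K_w}\|_w\le\beta_w\nu_w+\varphi_w(s_w)\,i\nu_c\le(i+1)\nu_w$.
\end{proof}

The next lemma says that each signal coordinate is hidden at least as well as a
typical background coordinate. Later, $g_\ell(F)$ will measure how visible
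coordinate $\ell$ is when the coordinates in $F$ are noisy.

\begin{lemma}\label{lem:place}
For each core leaf $\ell$, let $g_\ell$ be a nonnegative function on sets of core
leaves, with $g_\ell(F')\le g_\ell(F)$ whenever $F\subseteq F'$. Then
\[
 \kappa\cdot\Ex\sum_{\ell\in N}\beta_\ell^{-2}g_\ell(K)\ \le\
 \Ex\sum_{\ell\in B}g_\ell(B).
\]
\end{lemma}
\begin{proof}
We prove that for every core node $w$ and every fixed set $F$ of core leaves
outside its subtree,
\begin{equation}\label{eq:place}
 E_w(\beta_w)\cdot\Ex\sum_{\ell\in N_w}\beta_\ell^{-2}g_\ell(K_w\cup F)\ \le\
 \Ex\sum_{\ell\in B_w}g_\ell(B_w\cup F).
\end{equation}
At a leaf this is an equality. Let $w$ be internal, write $s=s_w$ and $t=t_w$,
and let $Z$ be the right side of~\eqref{eq:place}. Fix a position $j\le s$. Put
$T_j=[t]$ if $j\le t$, and $T_j=[t-1]\cup\{j\}$ otherwise. Let
\[
 F_j=F\cup\bigcup_{i\in T_j\setminus\{j\}}B_{c_i}.
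\]
Then $K_{c_j}\cup F_j\subseteq K_w\cup F$. Condition on the ordering at $w$ and
on all orderings in the subtrees of the other children. This fixes $c_j$ and
$F_j$. Apply monotonicity and the induction hypothesis for $c_j$, and then remove
the conditioning:
\[
 \Ex\Bigl[E_{c_j}(\gamma_w)\sum_{\ell\in N_{c_j}}\beta_\ell^{-2}g_\ell(K_w\cup F)\Bigr]
 \le\Ex\sum_{\ell\in B_{c_j}}g_\ell\Bigl(F\cup\bigcup_{i\in T_j}B_{c_i}\Bigr).
\]
The children at the positions in $T_j$ form a uniformly random $t$-subset of the
core children, and $c_j$ is a uniformly random member of that subset. So the
right side equals $Z/t$. Sum over the $s$ positions, multiply by $t/s$, and
use~\eqref{eq:core}. This gives~\eqref{eq:place}. The lemma is the case $w=\rt$
and $F=\emptyset$.
\end{proof}

\subsection{The Hard Streams}

Set
\[
 R=n^k,\qquad Q=\lceil2(k+1)(\alpha+2)\rceil,\qquad L=600\,QRn,\qquad
 U_\ell=\lceil Ru_\ell\rceil,\qquad q_\ell=\lceil Q/\beta_\ell\rceil .
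\]
Then $Ru_\ell\le U_\ell\le2Ru_\ell$ and $q_\ell\le2Q/\beta_\ell$. Let the
$\xi_\ell\in\{0,1\}$ and $\sigma_\ell\in\{-1,1\}$ be independent and uniform.
For a set $F$ of core leaves define
\[
 y_F=\sum_{\ell\in F}\xi_\ell U_\ell e_\ell,\qquad\text{and let}\qquad
 v=\sum_{\ell\in N}\sigma_\ell q_\ell U_\ell e_\ell .
\]
According to a fair coin, let $z=y_K$ or $z=y_K+v$. Draw $b$ uniformly from
$\{0,\dots,L-1\}^n$, and let $a=(b+z)\bmod L$. The stream first inserts $a$ and
then deletes $b$. Its entries are bounded by $L$ and its length by $2nL$.

Since $\|z\|_1\le6QRn$, the final vector equals $z$ with probability at least
$0.99$. By Lemma~\ref{lem:norms},
\[
 \|y_K\|\le2(k+1)R,\qquad \|y_K+v\|\ge QR-2(k+1)R>2\alpha(k+1)R .
\]
So an $\alpha$-approximation algorithm determines the coin with probability at
least $0.65$. By averaging, we fix its random bits so that this remains true.
Let $\Pi(a)$ be its memory after $a$ has been inserted. If the algorithm uses $S$
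bits, then $\Pi$ is a function on $\Z_L^n$ with at most $2^S$ values.

For a fixed set $F$, let $P_F(b)$ be the law of $\Pi(b+y_F)$ over the bits
$\xi$. For $h\in\Z_L^n$ define
\[
 H_F(h)=\Ex_b\,D\bigl(P_F(b+h),P_F(b)\bigr),\qquad
 g_\ell(F)=H_{F\setminus\{\ell\}}(U_\ell e_\ell).
\]

\begin{lemma}\label{lem:info}
The following hold for all sets $F\subseteq F'$ of core leaves.
\begin{enumerate}
\item[(i)] $H_{F'}(h)\le H_F(h)$ for every $h$. Hence $g_\ell(F')\le g_\ell(F)$.
\item[(ii)] For fixed vectors $h_\ell$ and integers $q_\ell$,
$\Ex_\sigma H_F\bigl(\sum_\ell\sigma_\ell q_\ell h_\ell\bigr)
\le\sum_\ell q_\ell^2H_F(h_\ell)$.
\item[(iii)] $\sum_{\ell\in F}g_\ell(F)\le2S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The law $P_{F'}(b)$ is the average of $P_F(b+y_{F'\setminus F})$ over the
additional bits. Apply joint convexity of $D$, and use that $b$ is uniform on
$\Z_L^n$.

(ii) Apply Parseval's identity to the vector-valued function
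$b\mapsto\sqrt{P_F(b)}$. It gives weights $\mu_\theta\ge0$, for
$\theta\in\Z_L^n$, such that
\[
 H_F(h)=\sum_\theta\mu_\theta\bigl(1-\cos(2\pi\langle\theta,h\rangle/L)\bigr).
\]
For any real numbers $\omega_\ell$,
\[
 \Ex_\sigma\Bigl[1-\cos\sum_\ell\sigma_\ell q_\ell\omega_\ell\Bigr]
 =1-\prod_\ell\cos(q_\ell\omega_\ell)
 \le\sum_\ell\bigl(1-\cos(q_\ell\omega_\ell)\bigr)
 \le\sum_\ell q_\ell^2(1-\cos\omega_\ell).
\]
The first inequality follows by induction from $1-cc'\le(1-c)+(1-c')$ for
$c,c'\le1$. The second is $|\sin(q\omega/2)|\le|q|\,|\sin(\omega/2)|$. Now sum
over $\theta$.

(iii) Write $\Pi=\Pi(b+y_F)$. The bits $\xi_\ell$ are independent of each other
and of $b$, so
\[
 S\ge I\bigl(\Pi;(\xi_\ell)_{\ell\in F}\mid b\bigr)
 \ge\sum_{\ell\in F}I(\Pi;\xi_\ell\mid b).
\]
Given $b$, the law of $\Pi$ is $P_{F\setminus\{\ell\}}(b)$ or
$P_{F\setminus\{\ell\}}(b+U_\ell e_\ell)$ according to $\xi_\ell$. So the
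$\ell$-th term is at least $g_\ell(F)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The output of the algorithm is a function of $\Pi(a)$ and $b$. Condition on the
orderings, on $\sigma$, and on $b$, all of which are independent of the coin.
The law of $\Pi(a)$ is then $P_K(b)$ or $P_K(b+v)$ according to the coin. The
coin is guessed correctly with probability at least $0.65$, so the expected total
variation distance between these two laws is at least $0.3$. By Jensen's
inequality, $\Ex H_K(v)\ge0.09$.

On the other hand, parts (ii) and (i) of Lemma~\ref{lem:info} give
\[
 \Ex H_K(v)\le\Ex\sum_{\ell\in N}q_\ell^2H_K(U_\ell e_\ell)
 \le4Q^2\,\Ex\sum_{\ell\in N}\beta_\ell^{-2}g_\ell(K).
\]
By Lemma~\ref{lem:place} and part (iii), the right side is at most
\[
 \frac{4Q^2}{\kappa}\,\Ex\sum_{\ell\in B}g_\ell(B)\le\frac{8Q^2S}{\kappa}.
\]
Therefore $S\ge\kappa/(100\,Q^2)=\Omega(\kappa/(\alpha k)^2)$.
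\end{proof}

\end{document}
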